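\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\A}{\mathbf{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Global well-posedness for the Spalart--Allmaras model]
{Global well-posedness and uniform bounds for the Spalart--Allmaras
turbulence model in two dimensions}
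\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the unsteady Reynolds-averaged Navier--Stokes equations closed by the
Spalart--Allmaras model, in a smooth bounded planar domain with no-slip walls.
The standard closure functions and constants are retained. In particular, the
eddy viscosity is not capped and the destruction term is singular at the wall.
We first prove that there is a unique global strong solution for initial data
and forces of arbitrary size. We then show that every solution eventually obeys
bounds, including a pointwise bound on the eddy viscosity, which do not depend on
the initial data. The main difficulty is that the energy controls the production
term only in the critical space. We overcome it by a higher integrability
estimate for the Stokes system with measurable viscosity, in which the gain is,
up to a logarithm, the inverse square root of the viscosity contrast. The wall
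term is handled by a one-sided interpolation inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In the Reynolds-averaged description of a turbulent flow, the fluctuations act
on the mean velocity through an eddy viscosity. One of the most widely used
closures, especially in aerodynamics, is that of Spalart and Allmaras \cite{SA}.
It computes the eddy viscosity from a single transported variable $\theta\ge0$,
usually denoted by $\widetilde\nu$. For an incompressible fluid the system is
\begin{equation}\label{SA}
\begin{cases}
\partial_t\uu+(\uu\cdot\nabla)\uu-\dv\big(2\mu(\theta)D\uu\big)+\nabla\Pi=\ff,\\
\dv\uu=0,\\
\partial_t\theta+\uu\cdot\nabla\theta
=\dfrac1\sigma\Big(\dv\big((\nu+\theta)\nabla\theta\big)+\beta|\nabla\theta|^2\Big)
+\theta\,G\Big(\theta,|\curl\uu|,\dfrac{\theta}{d^2}\Big),
\end{cases}
\end{equation}
in $\Omega\times(0,\infty)$. The unknowns $\uu$ and $\Pi$ are the mean velocity
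and pressure, $D\uu$ is the symmetric part of $\nabla\uu$, $\nu>0$ is the
molecular viscosity, and $d$ is the distance to the wall. We impose
\begin{equation}\label{BIC}
\begin{cases}
\uu=\mathbf 0,\quad\theta=0&\text{on }\partial\Omega\times(0,\infty),\\
\uu(\cdot,0)=\uu_0,\quad\theta(\cdot,0)=\theta_0&\text{in }\Omega.
\end{cases}
\end{equation}
In the standard version of the model, without the trip term, one sets
$\chi=s/\nu$ and
\begin{equation}\label{closure}
\mu(s)=\nu+sf_{v1},\qquad
G(s,a,\xi)=c_{b1}(1-f_{t2})\widetilde S
-\Big(c_{w1}f_w-\frac{c_{b1}}{\kappa^2}f_{t2}\Big)\xi,
\end{equation}
where
\begin{gather*}
f_{v1}=\frac{\chi^3}{\chi^3+c_{v1}^3},\qquad
f_{v2}=1-\frac{\chi}{1+\chi f_{v1}},\qquad
f_{t2}=c_{t3}\mathrm e^{-c_{t4}\chi^2},\qquad
\widetilde S=\Sigma\Big(a,\frac{\xi f_{v2}}{\kappa^2}\Big),\\
f_w=g\Big(\frac{1+c_{w3}^6}{g^6+c_{w3}^6}\Big)^{1/6},\qquad
g=r+c_{w2}(r^6-r),\qquad
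r=\min\Big\{\frac{\xi}{\kappa^2\widetilde S},10\Big\},
\end{gather*}
with $r=10$ if $\widetilde S=0$. The function $\Sigma(a,b)$ is the sum $a+b$,
limited so that it cannot become negative. Common choices are
$\max\{a+b,0.3a\}$ and the limiter of \cite{AJS}. The constants are
$\sigma=2/3$, $\beta=c_{b2}=0.622$, $c_{b1}=0.1355$, $\kappa=0.41$, $c_{v1}=7.1$,
$c_{w1}=c_{b1}/\kappa^2+(1+\beta)/\sigma$, $c_{w2}=0.3$, $c_{w3}=2$,
$c_{t4}=0.5$, and $c_{t3}=1.2$ or $0$.

The analysis of eddy viscosity closures has mostly concerned models based on the
turbulent kinetic energy. For one-equation models of this type, weak solutions
are constructed in \cite{Lew,BLM}; see also the monograph \cite{CL}. For
Kolmogorov's two-equation model, global weak solutions are obtained in
\cite{BM,MN} and local strong solutions in \cite{KK}. Local smooth solutions of
the $k$--$\varepsilon$ model are studied in \cite{MR}. None of these results
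covers \eqref{SA}. We are not aware of a previous theorem giving global
regularity or uniqueness for \eqref{SA}--\eqref{closure}, even in two
dimensions, where the model is routinely used.

There is, on the other hand, a good theory of planar flows whose viscosity
depends on a \emph{bounded} scalar. We refer to \cite{GMT,GGGP}, where the scalar
is the concentration of a binary mixture. In particular, Gal, Giorgini, Grasselli
and Poiatti \cite{GGGP} obtain strong solutions of the scalar equation for a
drift which is only in $L^4$ in space and time. They then close the estimates for
the velocity with an interpolation inequality for the Stokes pressure.

Two features place \eqref{SA} outside that theory. The first is that $\theta$ has
no evident upper bound. It is produced at the rate $\theta|\curl\uu|$, and the
energy gives only $\curl\uu\in L^2(\Omega\times(0,T))$. In two dimensions this is
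exactly the exponent at which a source fails to yield bounded solutions of a
parabolic equation. Better integrability of $\nabla\uu$ depends in turn on the
size of the viscosity, hence on $\sup\theta$. The second feature is the term of
size $(\theta/d)^2$. It scales like the diffusion, and so it is not of lower order
at the wall.

Our purpose is to prove global well-posedness in spite of these features. We use
only the following properties of the model.

\begin{enumerate}[label=$(H_{\arabic*})$]
\item\label{H1} $\Omega\subset\R^2$ is a bounded domain of class $C^\infty$, not
necessarily simply connected. The function $d$ is Lipschitz on
$\overline\Omega$, and $d(x)\ge c_d\dist(x,\partial\Omega)$ for some $c_d>0$.

\item\label{H2} $\nu,\sigma>0$ and $\beta\ge0$. The function
$\mu\in C^1([0,\infty))$ satisfies $\nu\le\mu(s)\le\nu+s$.

\item\label{H3} The function $G:[0,\infty)^3\to\R$ satisfies $G(s,0,0)=0$,
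$G(s,0,\xi)\le0$, and
\[
|G(s,a,\xi)-G(s,a',\xi')|\le C_G\big(|a-a'|+|\xi-\xi'|\big).
\]
Moreover, for each $L>0$ there is $C_L$ such that
\[
|G(s,a,\xi)-G(s',a,\xi)|\le C_L(a+\xi)|s-s'|,\qquad s,s'\in[0,L].
\]
\end{enumerate}

\begin{remark}
The closure \eqref{closure} satisfies \ref{H2} and \ref{H3} whenever $\Sigma$ is
nonnegative and Lipschitz with $\Sigma(0,b)=b_+$. Both limiters mentioned above
have these properties. Indeed, $f_{v1}$, $f_{v2}$, $f_{t2}$ are smooth and
bounded, with $0\le f_{v1}\le1$ and $f_{v2}\le1$. The map
$(\xi,\widetilde S)\mapsto\xi f_w$ is Lipschitz on $[0,\infty)^2$: where $r<10$
its partial derivatives are $f_w+rf_w'$ and $-\kappa^2r^2f_w'$, and elsewhere it
is linear. This gives both Lipschitz bounds. If $a=0$, then
$\kappa^2\widetilde S=\xi(f_{v2})_+\le\xi$, so $r\ge1$ and $f_w\ge1$. Hence
\[
G(s,0,\xi)\le\Big(1.2\,\frac{c_{b1}}{\kappa^2}-c_{w1}\Big)\xi\le-2\xi .
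\]
Assumption \ref{H1} also allows $d=\min\{\dist(\cdot,\partial\Omega),\ell\}$ with
a constant $\ell>0$. This is the length scale of detached-eddy simulation
\cite{DES} with a fixed filter width.
\end{remark}

The function spaces are defined in Section \ref{setting}. By a \emph{strong
solution} on $[0,T]$ we mean a triple with
\begin{equation}\label{class}
\begin{cases}
\uu\in L^2(0,T;H^2(\Omega)\cap V)\cap H^1(0,T;H),\qquad
\Pi\in L^2(0,T;H^1(\Omega)),\\
\theta\in L^\infty(Q_T)\cap L^2(0,T;H^2(\Omega)\cap H^1_0(\Omega))
\cap H^1(0,T;L^2(\Omega)),\qquad\theta\ge0,
\end{cases}
\end{equation}
which satisfies the equations almost everywhere and attains the initial data.
The pressure is normalized to have zero mean. Our first result is the following.

\begin{theorem}\label{main}
Let \ref{H1}--\ref{H3} hold. Let $\uu_0\in V$, let
$\theta_0\in H^1_0(\Omega)\cap L^\infty(\Omega)$ be nonnegative, and let
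$\ff\in L^2_{\rm uloc}([0,\infty);L^2(\Omega))$. Then \eqref{SA}--\eqref{BIC} has
a global strong solution with the following properties.
\begin{itemize}
\item[(i)] There is $\Lambda_0$, depending only on $\|\nabla\uu_0\|$,
$\|\theta_0\|_\infty$, $\|\ff\|_{\rm uloc}$ and the quantities in
\ref{H1}--\ref{H3}, such that
\[
0\le\theta\le\Lambda_0\quad\text{a.e. in }\Omega\times(0,\infty).
\]
\item[(ii)] Both $\uu$ and $\theta$ belong to
\[
BC([0,\infty);H^1_0(\Omega))\cap L^2_{\rm uloc}([0,\infty);H^2(\Omega))
\cap H^1_{\rm uloc}([0,\infty);L^2(\Omega)).
\]
\item[(iii)] The solution is unique. More precisely, any two strong solutions on
$[0,T]$ with the same force satisfy
\begin{equation}\label{CD}
\|(\uu_1-\uu_2)(t)\|^2+\|(\theta_1-\theta_2)(t)\|^2
\le\big(\|(\uu_1-\uu_2)(0)\|^2+\|(\theta_1-\theta_2)(0)\|^2\big)
\mathrm e^{C\int_0^tY\dd s},
\end{equation}
where $Y=1+\|\nabla\uu_2\|_4^4+\|\nabla\theta_1\|_4^4+\|\nabla\theta_2\|_4^4
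\in L^1(0,T)$. The constant $C$ depends on the solutions only through an upper
bound for $\theta_1$ and $\theta_2$.
\end{itemize}
\end{theorem}

The proof rests on two estimates. The first one, Theorem \ref{meyers}, concerns
the Stokes system with a measurable viscosity between $\nu$ and $M\nu$. The
perturbation argument of Meyers \cite{Mey} gives $\nabla\uu\in L^q$ with $q-2$ of
order $1/M$. We obtain $q-2$ of order $1/(\sqrt M\log M)$, with a constant
independent of $M$. For this we adapt to the evolutionary Stokes system the
accelerated iteration which Eyre and Milton \cite{EM} introduced for composites.
The square root is also the sharp behavior for scalar elliptic equations in the
plane \cite{LN}.

To see why this matters, suppose that $\theta$ reaches a large value $\Lambda$.
Where $\theta$ is comparable to $\Lambda$, so is its diffusivity. Nash's
estimate then bounds the relative increase of $\theta$ by
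$C\Lambda^{-1/q}(q-2)^{-1/q'}$, where $q'=q/(q-1)$ and $M\sim\Lambda$. This
quantity does not tend to zero with the classical exponent. With ours it does.

The second estimate, Lemma \ref{wall}, bounds $(w/d)^2$ in $L^2$ for a bounded
function $w\ge0$ in terms of the positive part of $-\Delta w$ alone. Since the
singular part of the source has a sign, this gives $H^2$ estimates for $\theta$
without any smallness near the wall.

The same argument shows that a large supremum of $\theta$ is halved in a fixed
time. This leads to our second result.

\begin{theorem}\label{dissip}
Under the assumptions of Theorem \ref{main}, there is $R_\infty$, depending only
on $\|\ff\|_{\rm uloc}$ and the quantities in \ref{H1}--\ref{H3}, with the
following property. For every $R>0$ there is $t_R\ge0$ such that, if
$\|\nabla\uu_0\|+\|\nabla\theta_0\|+\|\theta_0\|_\infty\le R$, then
\[
\|\nabla\uu(t)\|+\|\nabla\theta(t)\|+\|\theta(t)\|_\infty\le R_\infty,
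\qquad\forall\,t\ge t_R.
\]
\end{theorem}

\begin{remark}
If $\ff$ is only in $L^2_{\rm loc}([0,\infty);L^2(\Omega))$, global existence and
uniqueness follow by applying Theorem \ref{main} to $\ff\mathbf 1_{(0,T)}$ for
each $T$. We do not treat inflow boundaries or domains with corners, and we make
no claim in three dimensions. There the system contains the Navier--Stokes
equations as the case $\theta\equiv0$.
\end{remark}

\section{Mathematical setting}\label{setting}

We write $Q_T=\Omega\times(0,T)$ and $\delta(x)=\dist(x,\partial\Omega)$. The
norm of $L^p(\Omega)$ is $\|\cdot\|_p$, for scalars, vectors and matrices alike,
with the Euclidean norm taken pointwise. For $p=2$ we write $\|\cdot\|$ and
$(\cdot,\cdot)$. The spaces $H$ and $V$ are the closures of the solenoidal test
fields in $L^2(\Omega)$ and $H^1_0(\Omega)$. The Leray projector is $\mathbb P$,
and $\A=-\mathbb P\Delta$ is the Stokes operator. The first Dirichlet eigenvalue
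of $-\Delta$ is $\lambda_1$. The letters $BC$ stand for bounded and continuous.
The subscript ``uloc'' means that the norm on $(t,t+1)$ is bounded uniformly in
$t\ge0$; in particular
$\|\ff\|^2_{\rm uloc}=\sup_{t\geq 0}\int_t^{t+1}\|\ff\|^2\dd s$. Constants $C$ may
always depend on the quantities in \ref{H1}--\ref{H3}. Any further dependence is
indicated.

We shall use the Gagliardo--Nirenberg and Hardy inequalities
\begin{align}
&\|v\|_4^2\le C\|v\|\,\|v\|_{H^1},\qquad
\|\nabla v\|_4^2\le C\|v\|_\infty\|v\|_{H^2},\label{GN}\\
&\|v/\delta\|_p\le C\|\nabla v\|_p,\qquad v\in W^{1,p}_0(\Omega),\quad p=2,4.
\label{Hardy}
\end{align}
Korn's inequality $\|\nabla\vv\|_p\le C\|D\vv\|_p$ holds for $\vv\in H^1_0(\Omega)$,
uniformly in $p\in[2,3]$. On $V$ we have $\|\nabla\vv\|^2=2\|D\vv\|^2$. We also
need three known results.

\begin{lemma}[{\cite[Lemma 3.1]{GGGP}}]\label{press}
Let $\vv\in H^2(\Omega)\cap V$, and let $\pi$ be the function with zero mean such
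that $-\Delta\vv+\nabla\pi=\A\vv$. Then
$\|\pi\|_4^2\le C\|\nabla\vv\|\,\|\A\vv\|$.
\end{lemma}

For $p\in[2,3]$ we define $p^\sharp\in[4,12]$ by $1/p^\sharp=1/p-1/4$.

\begin{lemma}\label{const}
Let $p\in[2,3]$. The solution of
\begin{equation}\label{stokes0}
\partial_t\vv-\dv D\vv+\nabla\pi=\dv F,\qquad\dv\vv=0,\qquad
\vv|_{\partial\Omega}=\mathbf0,\qquad\vv(0)=\mathbf0,
\end{equation}
satisfies
$\|\nabla\vv\|_{L^p(Q_\infty)}+\|\vv\|_{L^{p^\sharp}(Q_\infty)}
\le C\|F\|_{L^p(Q_\infty)}$, where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
For $p=2$ this follows from the energy estimate and \eqref{GN}. Let $p=3$. In
the solenoidal subspace of $L^s$, $1<s<\infty$, the domain of $\A^{1/2}$ consists
of the solenoidal fields in $W^{1,s}_0$ \cite{Giga}. By duality,
$\mathbf h=\A^{-1/2}\mathbb P\dv F$ satisfies $\|\mathbf h\|_3\le C\|F\|_3$. We have
\[
\vv(t)=\int_0^t\A^{1/2}\mathrm e^{-(t-s)\A/2}\mathbf h(s)\dd s .
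\]
Maximal regularity \cite{GS} bounds $\A^{1/2}\vv$ in $L^3(Q_\infty)$. The bound
in $L^{12}(Q_\infty)$ follows from
$\|\A^{1/2}\mathrm e^{-t\A}\|_{L^3\to L^{12}}\le Ct^{-3/4}$ and the
Hardy--Littlewood--Sobolev inequality in time. The Riesz--Thorin theorem gives
the intermediate cases.
\end{proof}

The last result is Nash's estimate \cite{Nash}. We recall the proof because it is
essential that the constant depends neither on the drift nor on an upper bound
for the diffusivity.

\begin{lemma}\label{nash}
Let $\uu\in L^\infty(0,T;V)$ and $a\in L^\infty(Q_T)$ with $a\ge a_0>0$. Let
$\mathcal U(t,s)$ be the evolution operator of
$\partial_t\phi+\uu\cdot\nabla\phi-\dv(a\nabla\phi)=0$ with zero Dirichlet
condition. Then, for $q\in[2,3]$,
\begin{equation}\label{nashest}
\|\mathcal U(t,s)\|_{L^q\to L^\infty}
\le C\big(a_0(t-s)\big)^{-1/q}\mathrm e^{-\lambda_1a_0(t-s)/3},
\end{equation}
with an absolute constant $C$.
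\end{lemma}

\begin{proof}
The bilinear form of the equation is bounded and coercive on $H^1_0(\Omega)$, so
$\mathcal U$ is well defined. The drift disappears when we test with a function
of $\phi$. Hence the comparison principle holds, $\mathcal U$ is a contraction in
$L^1$ and in $L^\infty$, and
$\ddt\|\phi\|^2+2a_0\|\nabla\phi\|^2\le0$. Put $\tau=t-s$. The Poincar\'e
inequality and Nash's inequality $\|\phi\|^4\le C\|\phi\|_1^2\|\nabla\phi\|^2$
give
\[
\|\mathcal U\|_{L^2\to L^2}\le\mathrm e^{-\lambda_1a_0\tau},\qquad
\|\mathcal U\|_{L^1\to L^2}\le C(a_0\tau)^{-1/2}.
\]
The adjoint equation has the same form, so the second bound also holds from
$L^2$ to $L^\infty$. Splitting $(s,t)$ in two halves, we get
$\|\mathcal U\|_{L^2\to L^\infty}\le C(a_0\tau)^{-1/2}\mathrm e^{-\lambda_1a_0\tau/2}$.
It remains to interpolate with the contraction in $L^\infty$.
\end{proof}

\section{Higher integrability for the Stokes system with large viscosity contrast}

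In this section $m=m(x,t)$ is a measurable function, $F$ takes values in the
symmetric matrices, and $\vv\in C([0,T];H)\cap L^2(0,T;V)$ is the unique weak
solution of
\begin{equation}\label{stokes}
\partial_t\vv-\dv(2mD\vv)+\nabla\pi=\bg+\dv F\quad\text{in }Q_T,\qquad
\vv(0)=\vv_0.
\end{equation}

\begin{theorem}\label{meyers}
There are $c_0,C_0>0$, depending only on $\Omega$ and $\nu$, with the following
property. For every $M\ge3$ there is an exponent $q$ with
\begin{equation}\label{qM}
2+\frac{c_0}{\sqrt M\log M}\le q\le\frac94
\end{equation}
such that, if $T\le2$ and $\nu\le m\le M\nu$, then
\begin{equation}\label{meyersest}
\|\nabla\vv\|_{L^q(Q_T)}+\|\vv\|_{L^{q^\sharp}(Q_T)}
\le C_0\big(\|\nabla\vv_0\|+\|\bg\|_{L^2(Q_T)}+\|F\|_{L^q(Q_T)}\big).
\end{equation}
\end{theorem}

\begin{proof}
The argument has four steps.
\medskip

\noindent\textbf{A contraction.}
For a symmetric field $F$ let $\mathcal RF=F+2D\vv$, where $\vv$ solves
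\eqref{stokes0}. The energy identity gives
$\int_{Q_\infty}(|D\vv|^2+F:D\vv)\le0$. Therefore
\[
\|\mathcal RF\|^2_{L^2(Q_\infty)}
=\|F\|^2_{L^2(Q_\infty)}+4\int_{Q_\infty}\big(|D\vv|^2+F:D\vv\big)
\le\|F\|^2_{L^2(Q_\infty)}.
\]
By Lemma \ref{const}, $\mathcal R$ is bounded on $L^3(Q_\infty)$. We complexify
and apply the Riesz--Thorin theorem for functions with values in a Hilbert space.
This yields $C_1=C_1(\Omega)\ge4$ such that
\begin{equation}\label{Rp}
\|\mathcal R\|_{L^p\to L^p}\le\mathrm e^{C_1(p-2)},\qquad p\in[2,3].
\end{equation}
For a constant $b\ge2\nu$, let $\mathcal R_bF=F+2bD\vv$, where now $\vv$ solves
\eqref{stokes0} with $\dv(bD\vv)$ in place of $\dv D\vv$. The operator
$\mathcal R_b$ is conjugate to $\mathcal R$ by the dilation $t\mapsto bt$, so it
also satisfies \eqref{Rp}. The same dilation and Lemma \ref{const} give
\begin{equation}\label{vb}
\|\vv\|_{L^{p^\sharp}}\le Cb^{-3/4}\|F\|_{L^p}\le C\|F\|_{L^p}.
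\end{equation}
These bounds remain valid on $Q_T$, as we see by extending $F$ by zero. In the
rest of the proof all space-time norms are taken on $Q_T$.
\medskip

\noindent\textbf{The case $\vv_0=\bg=\mathbf0$.}
We take as reference value the geometric mean of the bounds for $2m$. Set
\[
b=2\nu\sqrt M,\qquad k=\frac{2m-b}{2m+b},\qquad
p=2+\frac1{C_1\sqrt M}\le\frac94 .
\]
Then
\begin{equation}\label{kR}
\|k\|_{L^\infty}\le\frac{\sqrt M-1}{\sqrt M+1}\le\mathrm e^{-2/\sqrt M},\qquad
\|\mathcal R_b\|_{L^p\to L^p}\le\mathrm e^{1/\sqrt M}.
\end{equation}
Let $F\in L^p$, and define
\[
W=(2m+b)D\vv+F,\qquad\Phi=(2m-b)D\vv+F=kW+(1-k)F.
\]
Equation \eqref{stokes} reads $\partial_t\vv-\dv(bD\vv)+\nabla\pi=\dv\Phi$. Since
$W=\Phi+2bD\vv$, we obtain
\[
W=\mathcal R_b(kW)+\mathcal R_b\big((1-k)F\big).
\]
By \eqref{kR}, the map $W\mapsto\mathcal R_b(kW)$ has norm at most
$\mathrm e^{-1/\sqrt M}$ both on $L^2$ and on $L^p\subset L^2$. So the unique
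solution in $L^2$ belongs to $L^p$, and
$\|W\|_{L^p}+\|\Phi\|_{L^p}\le C\sqrt M\|F\|_{L^p}$. As
$D\vv=(W-F)/(2m+b)$, Korn's inequality and \eqref{vb} give
\begin{equation}\label{step2}
\|\nabla\vv\|_{L^p}+\|\vv\|_{L^{p^\sharp}}\le C\sqrt M\|F\|_{L^p}.
\end{equation}

\noindent\textbf{General data.}
Put $Z=\|\nabla\vv_0\|+\|\bg\|_{L^2}$. Let $\overline\vv$ solve \eqref{stokes}
with $m\equiv\nu$ and $F=0$. Its norm in $L^\infty(0,T;V)\cap L^2(0,T;H^2)$ is at
most $CZ$. Hence $\|\nabla\overline\vv\|_{L^4}+\|\overline\vv\|_{L^{12}}\le CZ$.
The difference $\vv-\overline\vv$ falls under the previous step, with $F$
replaced by $F+2(m-\nu)D\overline\vv$. Thus
\begin{equation}\label{endp}
\|\nabla\vv\|_{L^p}+\|\vv\|_{L^{p^\sharp}}\le CM^{3/2}\big(Z+\|F\|_{L^p}\big).
\end{equation}

\noindent\textbf{Removing $M$ from the constant.}
The energy estimate uses only $m\ge\nu$. Together with \eqref{GN} it gives
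\begin{equation}\label{end2}
\|\nabla\vv\|_{L^2}+\|\vv\|_{L^4}\le C\big(Z+\|F\|_{L^2}\big).
\end{equation}
Let $\eta=1/\log M$ and $1/q=(1-\eta)/2+\eta/p$. Then $q\le p$ and
$q-2=\eta(p-2)q/p$, so \eqref{qM} holds. Also
$1/q^\sharp=(1-\eta)/4+\eta/p^\sharp$. Split $\vv$ into the solution with $F=0$
and the solution with $\vv_0=\bg=\mathbf0$. We interpolate between \eqref{end2}
and \eqref{endp}, using H\"older's inequality for the first part and the
Riesz--Thorin theorem for the second. The resulting constant is
$CM^{3\eta/2}=C\mathrm e^{3/2}$.
\end{proof}

\section{The eddy viscosity equation with a prescribed velocity}\label{scalar}

We begin with the estimate for the wall term. Its proof uses Hedberg's splitting
argument \cite{Hed}.

\begin{lemma}\label{wall}
Let $w\in H^2(\Omega)\cap H^1_0(\Omega)$ satisfy $0\le w\le L$ and
$-\Delta w\le\psi$, where $\psi\in L^2(\Omega)$ is nonnegative. Then
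\[
\|w/\delta\|_4^2\le CL\big(\|\psi\|+L\big),
\]
where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
The Dirichlet heat kernel of $\Omega$ satisfies
\[
0\le\Gamma_s(x,y)\le C\,\delta(x)\,s^{-3/2}\mathrm e^{-|x-y|^2/(Cs)},
\qquad0<s\le1.
\]
For $\delta(x)\ge\sqrt s$ this follows from the Gaussian bound. For
$\delta(x)<\sqrt s$ it follows by integrating the Gaussian bound for
$\nabla_x\Gamma_s$ \cite[Ch.~IV, \S16]{LSU} from the nearest boundary point. Now
\[
w=\mathrm e^{t\Delta}w+\int_0^t\mathrm e^{s\Delta}(-\Delta w)\dd s
\le\mathrm e^{t\Delta}w+\int_0^t\mathrm e^{s\Delta}\psi\dd s.
\]
Let $\mathcal M\psi$ be the Hardy--Littlewood maximal function of $\psi$,
extended by zero. We obtain
\[
\frac{w(x)}{\delta(x)}\le C\Big(\frac L{\sqrt t}+\sqrt t\,\mathcal M\psi(x)\Big),
\qquad0<t\le1 .
\]
The choice $t=\min\{1,L/\mathcal M\psi(x)\}$ gives
$(w/\delta)^2\le CL(\mathcal M\psi+L)$. The claim follows because $\mathcal M$
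is bounded on $L^2$.
\end{proof}

Next we split the source in \eqref{SA}$_3$ as $P_0+P_1$, where
\[
P_0(x,s)=s\,G\big(s,0,s/d^2\big),\qquad
P_1(x,s,a)=s\,G\big(s,a,s/d^2\big)-P_0(x,s).
\]
By \ref{H1} and \ref{H3},
\begin{equation}\label{P01}
-Cs^2/\delta^2\le P_0\le0,\qquad|P_1|\le C_G\,sa.
\end{equation}
For $\Lambda>0$ we define the truncated source
\[
P^\Lambda(x,s,a)=P_0(x,s)+\zeta(s/\Lambda)P_1(x,s,a),\qquad
\zeta(s)=\min\{1,(2-s)_+\}.
\]
It agrees with the original source for $s\le\Lambda$, and it is nonpositive for
$s\ge2\Lambda$. For $s,s'\in[0,2\Lambda]$, assumption \ref{H3} gives
\begin{equation}\label{PLip}
|P^\Lambda(x,s,a)-P^\Lambda(x,s',a')|
\le C(\Lambda)\Big(|a-a'|+\Big(a'+\frac{s+s'}{\delta^2}\Big)|s-s'|\Big).
\end{equation}
We consider the problem
\begin{equation}\label{sc}
\begin{cases}
\partial_t\theta+\vv\cdot\nabla\theta
=\dfrac1\sigma\Big(\dv\big((\nu+\theta)\nabla\theta\big)+\beta|\nabla\theta|^2\Big)
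+P^\Lambda(x,\theta,|\curl\vv|),\\[4pt]
\theta|_{\partial\Omega}=0,\qquad\theta(0)=\theta_0,
\end{cases}
\end{equation}
for a given velocity
$\vv\in L^\infty(0,\infty;H)\cap L^2_{\rm uloc}([0,\infty);V)$. We denote its
norm in this space by $[\vv]$.

\begin{theorem}\label{thmsc}
Let $\theta_0\in H^1_0(\Omega)$ with $0\le\theta_0\le2\Lambda$. Then \eqref{sc}
has a unique solution with $0\le\theta\le2\Lambda$ and with the regularity
\eqref{class}$_2$ for all $T$. For every $t\ge0$,
\begin{equation}\label{scest}
\|\nabla\theta(t)\|^2+\int_t^{t+1}\big(\|\partial_t\theta\|^2+\|\theta\|_{H^2}^2
+\|\nabla\theta\|_4^4\big)\dd s
\le C\mathrm e^{-\gamma t}\|\nabla\theta_0\|^2+C\big(1+[\vv]^4\big).
\end{equation}
If $\theta_1,\theta_2$ are such solutions with velocities $\vv_1,\vv_2$, then
$\Theta=\theta_1-\theta_2$ satisfies
\begin{equation}\label{scdiff}
\ddt\|\Theta\|^2+\frac\nu\sigma\|\nabla\Theta\|^2
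\le\frac\nu2\|\nabla(\vv_1-\vv_2)\|^2
+C\big(1+\|\nabla\vv_2\|^2+\|\nabla\theta_1\|_4^4+\|\nabla\theta_2\|_4^4\big)
\|\Theta\|^2 .
\end{equation}
The constants $C,\gamma>0$ depend on $\Lambda$, but not on the velocities or the
initial data.
\end{theorem}

\begin{proof}
All constants in this proof may depend on $\Lambda$.
\medskip

\noindent\textbf{Difference of two solutions.}
Let $\vv=\vv_1-\vv_2$ and
$\varrho=|\nabla\theta_1|+|\nabla\theta_2|+(\theta_1+\theta_2)/\delta$. We test
the difference of the equations with $\Theta$ and use \eqref{PLip}. This gives
\[
\frac12\ddt\|\Theta\|^2+\frac\nu\sigma\|\nabla\Theta\|^2
\le C\int_\Omega\Big(|\vv||\nabla\theta_2|+|\nabla\vv|+|\nabla\vv_2||\Theta|
+\varrho\Big(|\nabla\Theta|+\frac{|\Theta|}\delta\Big)\Big)|\Theta|\dd x .
\]
By \eqref{GN} and \eqref{Hardy}, the right-hand side is at most
\[
C\big(1+\|\nabla\theta_2\|_4\big)\|\nabla\vv\|\|\Theta\|
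+C\|\nabla\vv_2\|\|\Theta\|\|\nabla\Theta\|
+C\|\varrho\|_4\|\Theta\|^{1/2}\|\nabla\Theta\|^{3/2},
\]
and $\|\varrho\|_4\le C(\|\nabla\theta_1\|_4+\|\nabla\theta_2\|_4)$. Young's
inequality yields \eqref{scdiff}. Since \eqref{class} and \eqref{GN} imply
$\nabla\theta_i\in L^4(Q_T)$, uniqueness follows from Gronwall's lemma.
\medskip

\noindent\textbf{Change of unknown.}
Set
\[
w=K(\theta),\qquad K(s)=\int_0^s(\nu+\tau)^{1+\beta}\dd\tau,\qquad L=K(2\Lambda).
\]
The map $K$ is a smooth diffeomorphism from $[0,2\Lambda]$ to $[0,L]$ with
$K(0)=0$. By \eqref{GN}, the norms of $w$ and $\theta$ which appear in
\eqref{scest} are comparable. Since
\[
\Delta w=(\nu+\theta)^\beta
\big(\dv((\nu+\theta)\nabla\theta)+\beta|\nabla\theta|^2\big),
\]
the equation in \eqref{sc} is equivalent to
\begin{equation}\label{weq}
\alpha(w)\big(\partial_tw+\vv\cdot\nabla w\big)-\Delta w+h(x,w)=B(x,t,w).
\end{equation}
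Here $\alpha=\sigma/(\nu+\theta)$, $h=-\sigma(\nu+\theta)^\beta P_0$ and
$B=\sigma(\nu+\theta)^\beta\zeta(\theta/\Lambda)P_1$. For $w\in[0,L]$,
\eqref{P01} gives
\begin{equation}\label{hB}
C^{-1}\le\alpha\le C,\qquad0\le h\le Cw^2/\delta^2,\qquad|B|\le C|\nabla\vv|.
\end{equation}
Moreover $B=0$ when $w=0$ or $w=L$.
\medskip

\noindent\textbf{Approximation.}
We project $\vv$ on the first $n$ eigenfunctions of $\A$ and mollify in time.
This gives smooth solenoidal fields $\vv_n$ with $[\vv_n]\le C[\vv]$ and
$\vv_n\to\vv$ in $L^2(0,T;V)$ for every $T$. We choose
$w_{0,n}\in C^\infty_0(\Omega)$ with $0\le w_{0,n}\le L$ and
$w_{0,n}\to K(\theta_0)$ in $H^1_0(\Omega)$, and we replace $d$ by $d+1/n$. The
bounds \eqref{hB} hold uniformly in $n$, with $\vv_n$ in place of $\vv$.

For fixed $n$, the functions $h$ and $B$ are now bounded and Lipschitz. We extend
them to $w\notin[0,L]$ by their values at the endpoints, and we extend $\alpha$
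smoothly between two positive constants. The compatibility conditions hold
because $w_{0,n}$ vanishes near $\partial\Omega$. The theory of uniformly
parabolic quasilinear equations \cite[Ch.~V, \S6]{LSU} provides a global
classical solution $w_n$. The constant $0$ is a solution and the constant $L$ is
a supersolution. Hence $0\le w_n\le L$.
\medskip

\noindent\textbf{Uniform estimates.}
We omit the index $n$. As $h\ge0$, equation \eqref{weq} shows that
\[
-\Delta w\le\psi:=C\big(|\partial_tw|+|\vv\cdot\nabla w|+|\nabla\vv|\big).
\]
Lemma \ref{wall} and \eqref{hB} give $\|h\|\le C(1+\|\psi\|)$. Returning to
\eqref{weq}, we find $\|w\|_{H^2}\le C(1+\|\psi\|)$. By \eqref{GN},
\begin{equation}\label{drift}
\|\vv\cdot\nabla w\|^2\le C\|\vv\|_4^2\|w\|_{H^2}.
\end{equation}
Consequently,
\begin{equation}\label{wH2}
\|w\|_{H^2}\le C\big(1+\|\partial_tw\|+\|\nabla\vv\|+\|\vv\|_4^2\big).
\end{equation}
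Now define
\[
E=\int_\Omega\Big(\frac12|\nabla w|^2+\int_0^wh(x,s)\dd s\Big)\dd x .
\]
The inner integral lies between $0$ and $CLw^2/\delta^2$. So \eqref{Hardy} gives
$\frac12\|\nabla w\|^2\le E\le C\|\nabla w\|^2$. We test \eqref{weq} with
$\partial_tw$ and use \eqref{drift}. For some $c>0$ we get
\[
\ddt E+c\|\partial_tw\|^2\le C\|\nabla\vv\|^2+C\|\vv\|_4^2\|w\|_{H^2}.
\]
By \eqref{wH2} and Young's inequality, there is $\gamma>0$ such that
\[
\ddt E+\gamma\big(E+\|\partial_tw\|^2+\|w\|_{H^2}^2\big)
\le C\big(1+\|\nabla\vv\|^2+\|\vv\|_4^4\big).
\]
The integral of the right-hand side over any unit interval is at most
$C(1+[\vv]^4)$. Gronwall's lemma and \eqref{GN} give \eqref{scest} for the
approximate solutions.
\medskip

\noindent\textbf{Passage to the limit.}
Along a subsequence, $w_n\to w$ weakly in $L^2(0,T;H^2)\cap H^1(0,T;L^2)$ and
strongly in $L^2(0,T;H^1)\cap C([0,T];L^2)$, for every $T$. We may assume that
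$w_n$ and $\nabla\vv_n$ converge almost everywhere. The terms $h$ and $B$ are
bounded in $L^2(Q_T)$ and converge almost everywhere, hence weakly. Thus $w$
solves \eqref{weq}. Estimate \eqref{scest} follows by lower semicontinuity.
\end{proof}

\section{Proof of Theorem \ref{main}: The truncated system and uniqueness}
\label{trunc}

We denote by $(\mathrm S_\Lambda)$ the problem \eqref{SA}--\eqref{BIC} with the
source in the third equation replaced by $P^\Lambda(x,\theta,|\curl\uu|)$. In this
section we solve it for a fixed $\Lambda\ge\|\theta_0\|_\infty$, $\Lambda>0$. The
estimates for the velocity follow \cite{GMT} and \cite[Section~5]{GGGP}.

\begin{lemma}\label{NS}
Let $\nu\le m\le m^*$, with $\partial_tm\in L^2(Q_T)$ and
$\nabla m\in L^4(Q_T)$. Then \eqref{SA}$_{1,2}$, with $m$ in place of
$\mu(\theta)$ and $\uu(0)=\uu_0\in V$, has a unique solution in the class
\eqref{class}$_1$. The quantity
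\[
\sup_{[0,T]}\|\nabla\uu\|^2
+\int_0^T\big(\|\partial_t\uu\|^2+\|\uu\|^2_{H^2}\big)\dd t
\]
is bounded in terms of $m^*$, $\|\nabla\uu_0\|$, $\|\ff\|_{L^2(Q_T)}$,
$\|\partial_tm\|_{L^2(Q_T)}$ and $\|\nabla m\|_{L^4(Q_T)}$. Moreover,
\begin{equation}\label{energy}
\ddt\|\uu\|^2+\nu\|\nabla\uu\|^2\le C\|\ff\|^2 .
\end{equation}
If $\uu_1,\uu_2$ correspond to $m_1,m_2$, then $\UU=\uu_1-\uu_2$ satisfies
\begin{equation}\label{udiff}
\ddt\|\UU\|^2+\nu\|\nabla\UU\|^2
\le C\|\nabla\uu_2\|^2\|\UU\|^2+C\|\nabla\uu_2\|_4^2\|m_1-m_2\|_4^2 .
\end{equation}
The constants in \eqref{energy} and \eqref{udiff} depend only on $\Omega$ and
$\nu$.
\end{lemma}

\begin{proof}
Testing with $\uu$ gives \eqref{energy}. Testing the difference of two equations
with $\UU$ and using \eqref{GN} gives \eqref{udiff}, and hence uniqueness.

For existence we use the Galerkin scheme based on the eigenfunctions of $\A$. It
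satisfies \eqref{energy}, which bounds $\uu$ in $L^4(Q_T)$. In this scheme
$\A\uu$ and $\partial_t\uu$ are admissible test functions. With $\pi$ as in Lemma
\ref{press},
\[
-\big(\dv(2mD\uu),\A\uu\big)
=(m\A\uu,\A\uu)+\big(\pi\nabla m-2D\uu\nabla m,\A\uu\big).
\]
We have $\|\pi\|_4^2+\|\nabla\uu\|_4^2\le C\|\nabla\uu\|\|\A\uu\|$. Thus the test
function $\A\uu$ and Young's inequality give
\[
\|\A\uu\|\le C\big(\|\partial_t\uu\|+\|\ff\|\big)
+C\big(\|\uu\|_4^2+\|\nabla m\|_4^2\big)\|\nabla\uu\|.
\]
Let $X=\int_\Omega m|D\uu|^2\dd x$. The test function $\partial_t\uu$ gives
\begin{align*}
\ddt X+\|\partial_t\uu\|^2
&=\int_\Omega\partial_tm\,|D\uu|^2\dd x
+\big(\ff-(\uu\cdot\nabla)\uu,\partial_t\uu\big)\\
&\le\frac12\|\partial_t\uu\|^2+\|\ff\|^2
+C\big(\|\partial_tm\|+\|\uu\|_4^2\big)\|\nabla\uu\|\|\A\uu\|.
\end{align*}
Combining the two estimates, we find $c>0$ such that
\[
\ddt X+c\big(\|\partial_t\uu\|^2+\|\A\uu\|^2\big)
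\le C\big(\|\partial_tm\|^2+\|\nabla m\|_4^4+\|\uu\|_4^4\big)X+C\|\ff\|^2 .
\]
Gronwall's lemma yields the asserted bound. The Aubin--Lions lemma allows us to
pass to the limit, and the Helmholtz decomposition gives the pressure.
\end{proof}

\noindent\textbf{Uniqueness.}
Consider two strong solutions of $(\mathrm S_\Lambda)$ on $[0,T]$ with
$\theta_i\le2\Lambda$. By \ref{H2} and \eqref{GN},
\begin{equation}\label{mudiff}
\|\mu(\theta_1)-\mu(\theta_2)\|_4^2\le C(\Lambda)\|\Theta\|\|\nabla\Theta\|.
\end{equation}
We add \eqref{scdiff} and \eqref{udiff} and use Young's inequality. This gives
\[
\ddt\big(\|\UU\|^2+\|\Theta\|^2\big)\le C(\Lambda)\,Y\big(\|\UU\|^2+\|\Theta\|^2\big).
\]
By \eqref{class} and \eqref{GN} we have $Y\in L^1(0,T)$, and \eqref{CD} follows.
Two strong solutions of the original problem are bounded on $Q_T$, so they solve
$(\mathrm S_\Lambda)$ for a common $\Lambda$. This proves Theorem
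\ref{main}(iii).
\medskip

\noindent\textbf{Existence for the truncated system.}
Fix $T>0$. By \eqref{energy} there is $E_T$, independent of $m$, such that every
solution in Lemma \ref{NS} with the data $\uu_0,\ff$ lies in
\[
\mathcal K=\Big\{\vv\in L^2(0,T;V):\
\|\vv\|^2_{L^\infty(0,T;H)}+\|\nabla\vv\|^2_{L^2(Q_T)}\le E_T\Big\}.
\]
This set is closed and convex in $L^2(0,T;V)$. Given $\vv\in\mathcal K$, extended
by zero for $t>T$, let $\theta$ be the solution from Theorem \ref{thmsc}. Let
$\mathcal S(\vv)\in\mathcal K$ be the solution from Lemma \ref{NS} with
$m=\mu(\theta)$.

By \eqref{scest}, $\mathcal S(\mathcal K)$ is bounded in
$L^2(0,T;H^2)\cap H^1(0,T;H)$. Hence it is relatively compact in $L^2(0,T;V)$. If
$\vv_n\to\vv$ in $\mathcal K$, then \eqref{scest} and \eqref{scdiff} give
$\theta_n\to\theta$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. By \eqref{udiff} and
\eqref{mudiff}, $\mathcal S(\vv_n)\to\mathcal S(\vv)$ in $L^2(0,T;V)$. Schauder's
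theorem now gives a fixed point. Since $T$ is arbitrary and solutions are unique,
$(\mathrm S_\Lambda)$ has a global strong solution with $0\le\theta\le2\Lambda$.

\section{Proof of Theorem \ref{main}: The pointwise bound}\label{bound}

For $t_0\ge0$ we set
\[
\mathcal N(t_0)=\sup_{t\ge t_0}\Big(\|\uu(t)\|^2
+\int_t^{t+1}\big(\|\nabla\uu\|^2+\|\ff\|^2\big)\dd s\Big).
\]
By \eqref{energy}, with a constant independent of the truncation level,
\begin{equation}\label{N}
\mathcal N(t_0)\le C\|\uu_0\|^2\mathrm e^{-\nu\lambda_1t_0}+C\|\ff\|^2_{\rm uloc}.
\end{equation}
The next lemma is the central step in the proofs of both theorems.

\begin{lemma}\label{halve}
For every $N>0$ there is $\Lambda_*(N)>0$ with the following property. Let
$(\uu,\theta)$ be a global strong solution of a truncated system, with any
truncation level. Let $\Lambda\ge\Lambda_*(N)$, and suppose that
\[
\mathcal N(t_0)\le N,\qquad\theta\le2\Lambda\quad\text{for }t\ge t_0 .
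\]
\begin{itemize}
\item[(a)] Then $\theta\le\Lambda$ for $t\ge t_0+2$.
\item[(b)] If also $\|\nabla\uu(t_0)\|^2\le N$ and $\theta(t_0)\le\Lambda/2$,
then $\theta\le\Lambda$ for $t\ge t_0$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $\Lambda\ge\max\{3,\nu,2\sigma\}$. In this proof the constants may
depend on $N$, but not on $\Lambda$, on $t_0$ or on the truncation level. By
\ref{H2}, we have $\nu\le\mu(\theta)\le M\nu$ for $t\ge t_0$, with
$M=1+2\Lambda/\nu\geq3$. Let $q$ be the exponent in Theorem \ref{meyers}. Put
$t_1=t_0+1$ in case (a) and $t_1=t_0$ in case (b).
\medskip

\noindent\textbf{Higher integrability of the velocity gradient.}
We claim that
\begin{equation}\label{gradq}
\sup_{t\ge t_1}\|\nabla\uu\|_{L^q(\Omega\times(t,t+1))}\le C .
\end{equation}
Let $\tau\ge t_0$, $\phi(t)=\min\{t-\tau,1\}$ and $\vv=\phi\uu$. On
$(\tau,\tau+2)$ the field $\vv$ solves \eqref{stokes} with
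\[
m=\mu(\theta),\qquad\vv(\tau)=\mathbf0,\qquad\bg=\phi\ff+\phi'\uu,\qquad
F=-\uu\otimes\vv .
\]
The matrix $F$ is symmetric. On $\Omega\times(\tau,\tau+2)$, the norms of $\bg$
in $L^2$ and of $\uu$ in $L^4$ are at most $C$. We can therefore choose
$\tau=s_0<\dots<s_J=\tau+2$, with $J\le C$, such that
\[
\|\uu\|_{L^4(\Omega\times(s_{j-1},s_j))}\le\frac1{2C_0},\qquad j=1,\dots,J.
\]
Let $A_j$ be the sum of the norms of $\nabla\vv$ in $L^q$ and of $\vv$ in
$L^{q^\sharp}$ on $\Omega\times(\tau,s_j)$. These numbers are finite by
\eqref{class}, and $A_0=0$. We apply \eqref{meyersest} on $(\tau,s_j)$ and use
H\"older's inequality with $1/q=1/4+1/q^\sharp$. This gives
\[
A_j\le C+CA_{j-1}+\tfrac12A_j .
\]
Hence $A_J\le C$. Since $\vv=\uu$ on $(\tau+1,\tau+2)$, we obtain \eqref{gradq}
in case (a). In case (b) we repeat the argument once more with $\tau=t_0$,
$\phi\equiv1$ and $\vv(t_0)=\uu(t_0)$. This covers the interval $(t_0,t_0+2)$.
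\medskip

\noindent\textbf{A linear inequality for the large values of $\theta$.}
Let $y=(\nu+\theta)^{1+\beta}$, and let $P$ denote the truncated source. We
multiply the equation for $\theta$ by $(1+\beta)(\nu+\theta)^\beta$. The
quadratic gradient term is absorbed in the divergence, and \eqref{P01} gives
\[
\partial_ty+\uu\cdot\nabla y-\dv\Big(\frac{\nu+\theta}\sigma\nabla y\Big)
=(1+\beta)(\nu+\theta)^\beta P\le C\Lambda^{1+\beta}|\nabla\uu|,\qquad t\ge t_0 .
\]
Define
\[
z=\big(y-(\nu+\Lambda/2)^{1+\beta}\big)_+,\qquad
a=\frac{\nu+\max\{\theta,\Lambda/2\}}\sigma\ge\frac\Lambda{2\sigma}\ge1 .
\]
The function $z$ vanishes on $\partial\Omega$, and $a=(\nu+\theta)/\sigma$ where
$z>0$. We test with $\varphi\min\{z/\varepsilon,1\}$, where $\varphi\ge0$, and let
$\varepsilon\to0$. We obtain, in the weak sense,
\[
\partial_tz+\uu\cdot\nabla z-\dv(a\nabla z)\le C\Lambda^{1+\beta}|\nabla\uu| .
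\]
With $\mathcal U$ as in Lemma \ref{nash}, the comparison principle and Duhamel's
formula yield
\begin{equation}\label{duh}
z(t)\le\mathcal U(t,t_1)z(t_1)
+C\Lambda^{1+\beta}\int_{t_1}^t\mathcal U(t,s)|\nabla\uu(s)|\dd s .
\end{equation}

\noindent\textbf{Conclusion.}
In case (b) the first term on the right of \eqref{duh} is zero. In case (a) it is
at most $C\Lambda^{1+\beta-1/q}$ for $t\ge t_1+1$, by \eqref{nashest}. For the
second term we use \eqref{nashest}, divide the integral into unit intervals
ending at $t,t-1,\dots$, and apply H\"older's inequality and \eqref{gradq} on
each of them. Since
\[
\int_0^1s^{-q'/q}\dd s=\frac{q-1}{q-2},
\]
we obtain
\[
\Big\|\int_{t_1}^t\mathcal U(t,s)|\nabla\uu(s)|\dd s\Big\|_\infty
\le C\Lambda^{-1/q}\Big((q-2)^{-1/q'}+\sum_{j\ge1}\mathrm e^{-\lambda_1j/3}\Big).
\]
By \eqref{qM} we have $1/q\ge4/9$, $1/q'\le5/9$ and
$(q-2)^{-1}\le C\sqrt\Lambda\log\Lambda$. Thus, for the times asserted in (a) and
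(b) respectively,
\[
\|z(t)\|_\infty\le C\Lambda^{1+\beta}\,\Lambda^{-1/6}(\log\Lambda)^{5/9}.
\]
If $\Lambda_*(N)$ is large enough, the right-hand side is at most
$(\Lambda/2)^{1+\beta}$. Then
\[
y\le(\nu+\Lambda/2)^{1+\beta}+(\Lambda/2)^{1+\beta}\le(\nu+\Lambda)^{1+\beta},
\]
which means that $\theta\le\Lambda$.
\end{proof}

\noindent\textbf{Removal of the truncation.}
By \eqref{N}, there is $N\ge\|\nabla\uu_0\|^2$ such that $\mathcal N(0)\le N$ for
every truncation level. Set
\[
\Lambda_0=\max\{\Lambda_*(N),\,2\|\theta_0\|_\infty\}.
\]
Let $(\uu,\Pi,\theta)$ be the solution of $(\mathrm S_{\Lambda_0})$ constructed
in Section \ref{trunc}. It satisfies $\theta\le2\Lambda_0$, and Lemma
\ref{halve}(b) improves this to $\theta\le\Lambda_0$. So the truncation is never
active. We have found a global strong solution of \eqref{SA}--\eqref{BIC} which
satisfies (i).
\medskip

\noindent\textbf{Uniform Sobolev bounds.}
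Property (ii) for $\theta$ follows from \eqref{scest} and \eqref{N}. In
particular, $\partial_t\mu(\theta)$ and $\nabla\mu(\theta)$ are bounded in $L^2$
and $L^4$, respectively, on $\Omega\times(s,s+2)$, uniformly in $s\ge0$. Lemma
\ref{NS} bounds $\uu$ on $[0,2]$. For $t\ge1$ we choose $s\in(t-1,t)$ with
$\|\nabla\uu(s)\|^2\le\mathcal N(t-1)$ and apply Lemma \ref{NS} on $[s,s+2]$. This
bounds $\uu$ on $[t,t+1]$ independently of $t$. Continuity in time with values in
$H^1_0(\Omega)$ follows from \eqref{class}. Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{dissip}: Bounds independent of the initial data}

We call a constant \emph{universal} if it depends only on $\|\ff\|_{\rm uloc}$
and the quantities in \ref{H1}--\ref{H3}. By \eqref{N}, there are a universal
$N_\infty$ and a time $t_0=t_0(R)$ such that $\mathcal N(t_0)\le N_\infty$. Let
$\Lambda_\infty=\Lambda_*(N_\infty)$. By Theorem \ref{main}(i), there is an
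integer $j=j(R)\ge0$ such that $\theta\le2^j\Lambda_\infty$ for all times. The
function $\mathcal N$ is nonincreasing, so we can apply Lemma \ref{halve}(a)
successively with $\Lambda=2^{j-1}\Lambda_\infty,\dots,\Lambda_\infty$. We obtain
\[
\theta\le\Lambda_\infty\quad\text{for }t\ge t_2:=t_0+2j .
\]

On $[t_2,\infty)$ the function $\theta$ solves \eqref{sc} with $\vv=\uu$ and with
the universal truncation level $\Lambda_\infty$. By uniqueness, \eqref{scest}
applies from the time $t_2$, with universal constants:
\[
\|\nabla\theta(t)\|^2
+\int_t^{t+1}\big(\|\partial_t\theta\|^2+\|\nabla\theta\|_4^4\big)\dd s
\le C\mathrm e^{-\gamma(t-t_2)}\|\nabla\theta(t_2)\|^2+C,\qquad t\ge t_2 .
\]
By Section \ref{bound}, $\|\nabla\theta(t_2)\|$ is bounded in terms of $R$ and
universal constants. Hence there is $t_3=t_3(R)\ge t_2$ such that the left-hand
side is bounded by a universal constant for $t\ge t_3$.

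Finally, let $t\ge t_3+1$. Choose $s\in(t-1,t)$ with
$\|\nabla\uu(s)\|^2\le N_\infty$. All the quantities which enter Lemma \ref{NS}
on $[s,s+1]$ have universal bounds, and therefore so does $\|\nabla\uu(t)\|$. The
theorem follows with $t_R=t_3+1$. \qed

\end{document}
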